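\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Rm}{\mathbb{R}^{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Intersections of projections: a short proof]{A short proof of the Mattila--Orponen theorem on intersections of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75}
\keywords{Hausdorff dimension, orthogonal projection, plane section}

\begin{abstract}
We give short, self-contained proofs of two theorems of Mattila and Orponen, in all dimensions and codimensions.

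The first theorem says that the orthogonal projections of two sufficiently large Borel sets have a large intersection for a positive measure set of subspaces. Its hardest case, where one of the sets has singular projections, was proved with a maximal theorem for Sobolev functions and an $L^p$ estimate on the Grassmannian. We replace both by one application of the Cauchy--Schwarz inequality to a restricted measure. All the averaging over subspaces is done with the Fourier transform of a Gaussian.

The second theorem bounds the dimension of the set of points through which almost all plane sections of a given set are too small. We prove it with the same tools, without assuming the classical slicing theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<m<n$ be integers. We write $G(n,m)$ for the space of $m$-dimensional linear subspaces of $\Rn$, $\gamma_{n,m}$ for its invariant probability measure, and $P_V$ for the orthogonal projection onto $V$. The typical projection of one Borel set $A\subset\Rn$ is well understood. It has dimension $\min\{\dim A,m\}$, it has positive measure if $\dim A>m$ \cite{Mar,Kau,Mat}, and it has interior points if $\dim A>2m$ \cite{FO,PS}. Mattila and Orponen \cite{MO} studied how much the projections of two sets overlap. Two small sets far from each other have disjoint projections on most subspaces, so one can only expect a conclusion for \emph{positively many} $V$, that is, for all $V$ in a set of positive $\gamma_{n,m}$ measure. Their main theorem is the following.

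\begin{thm}\label{main1}
For Borel sets $A,B\subset\Rn$ the following hold.
\begin{itemize}
\item[(i)] If $\min\{\dim A,\dim B\}>m$, then $\mathcal H^m(P_V(A)\cap P_V(B))>0$ for positively many $V$.
\item[(ii)] If $\min\{\dim A,\dim B\}>2m$, then $P_V(A)\cap P_V(B)$ has interior points for positively many $V$.
\item[(iii)] If $\dim B\leq m<\dim A$, $\dim A+\dim B>2m$ and $\epsilon>0$, then $\dim(P_V(A)\cap P_V(B))>\dim B-\epsilon$ for positively many $V$.
\end{itemize}
\end{thm}

The difficulty lies in (iii). Take measures $\mu$ on $A$ and $\nu$ on $B$. The density of the projection of $\mu$ is only defined almost everywhere, while the projection of $\nu$ may be singular. In \cite{MO} the two are multiplied by mollifying $\mu$ and applying a maximal theorem for fractional Sobolev functions. One must then pass to the limit under the integral over $G(n,m)$. Orponen \cite{O1} pointed out that this needs a further $L^p$ estimate with $p>1$. He proved it, for $m=n-1$, from projection estimates for fractal measures on the Grassmannian, and finished by weak compactness. Stronger and more direct $L^p$ estimates were obtained later in \cite{O2}; see \cite{L} for general $m$.

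Here we never form the product of the two projections, and there is no limit to take under the integral over subspaces. We fix one subspace for which the Fourier pairing of the projected measures is positive. This pairing is unchanged when the second measure is restricted to a neighbourhood of the support of the first. By Cauchy--Schwarz, the energy of the restriction stays bounded below as the neighbourhood shrinks, and (iii) follows. This step is Proposition \ref{restriction}. We also replace $P_V$ by a Gaussian random matrix. Then the Grassmannian integration formula, the Fourier formula for mutual energies and the energy estimates for projections, all used in \cite{MO}, give way to the single identity \eqref{gauss}.

The Fourier pairing, the positivity of its average and the use of two exponents with $s+t=2m$ are taken from \cite{MO}, and our proofs of (i) and (ii) are those of \cite{MO} in Gaussian form. The Gaussian computation is the one used by Kahane \cite{Kah} for Brownian images. A Cauchy--Schwarz estimate against weighted projections of $\nu$ appears in \cite{O2}. Proposition \ref{restriction} can be seen as an elementary form of the fact that a Sobolev function vanishes quasi-everywhere off its support, cf.\ \cite{AH}. Our contribution is to observe that it replaces the whole limiting argument.

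The second main result of \cite{MO} concerns plane sections.

\begin{thm}\label{main2}
Suppose that $m<s\leq n$ and that $A\subset\Rn$ is an $\mathcal H^s$ measurable set of positive and finite $\mathcal H^s$ measure. Then for all $y\in\Rn$ outside a Borel set of dimension at most $m$,
$$\dim(A\cap(V+y))=s-m\quad\text{for positively many } V\in G(n,n-m).$$
\end{thm}

Our proof follows the plan of \cite{MO} but needs no disintegration of measures. The slicing estimates of Marstrand and Mattila, which are an input there, have short proofs in the Gaussian setting, and we include them.

Finally, Proposition \ref{restriction} also yields the sharp visibility estimate, which is the main theorem of \cite{O1}.

\begin{cor}\label{mainCor}
Let $A\subset\Rn$ be a Borel set with $\dim A>n-1$. The points $y$ from which the radial projection of $A\setminus\{y\}$ has $\mathcal H^{n-1}$ measure zero form a set of dimension at most $2(n-1)-\dim A$.
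\end{cor}

Section \ref{prelim} lists the textbook facts that we use and introduces the random matrix. We prove Theorem \ref{main1} and Corollary \ref{mainCor} in Section \ref{projections}, and Theorem \ref{main2} in Section \ref{sections}.

\section{Preliminaries}\label{prelim}

Let $\M(A)$ be the family of non-zero finite Borel measures whose support is a compact subset of $A$, and put $I_u(\mu)=\iint|x-y|^{-u}\,d\mu x\,d\mu y$ for $u>0$. If $A$ is a Borel set with $\mathcal H^s(A)>0$, Frostman's lemma gives $\mu\in\M(A)$ with $I_u(\mu)<\infty$ for all $0<u<s$. Conversely, $\dim A\geq u$ if some $\mu\in\M(A)$ has $I_u(\mu)<\infty$. See \cite[Chapter 2]{Mat2}.

For $\alpha\in\M(\Rm)$ let $\widehat\alpha(\xi)=\int e^{-2\pi i\xi\cdot a}\,d\alpha a$ and
$$J_u(\alpha)=\int_{\Rm}|\widehat\alpha(\xi)|^2|\xi|^{u-m}\,d\xi,\qquad u>0.$$
We use three facts from \cite[Chapter 3]{Mat2}. If $\widehat\alpha\in L^2$, then $\alpha$ has a density in $L^2$. If $\widehat\alpha\in L^1$, then $\alpha$ has a continuous density, given by Fourier inversion. Lastly,
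\begin{equation}\label{riesz}
J_t(\alpha)=c(m,t)I_t(\alpha)\qquad\text{for } 0<t<m.
\end{equation}

When $\widehat\alpha\,\widehat\beta\in L^1$, we set $\langle\alpha,\beta\rangle=\int\widehat\alpha\,\overline{\widehat\beta}\,d\xi$. By inversion, this is the value at $0$ of the continuous density of the image of $\alpha\times\beta$ under $(a,b)\mapsto a-b$. That density is non-negative and vanishes outside $\spt\alpha-\spt\beta$. Thus $\langle\alpha,\beta\rangle\geq0$, and
\begin{equation}\label{disjoint}
\langle\alpha,\beta\rangle=0\qquad\text{if } \spt\alpha\cap\spt\beta=\emptyset.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int|\widehat\alpha\,\widehat\beta|\,d\xi\leq J_s(\alpha)^{1/2}J_t(\beta)^{1/2}\qquad\text{if } s+t=2m.
\end{equation}

Let $T$ be a random $m\times n$ matrix whose entries are independent with density $e^{-\pi x^2}$. This function is its own Fourier transform, so
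\begin{equation}\label{gauss}
\E\,e^{-2\pi i\xi\cdot Tz}=e^{-\pi|\xi|^2|z|^2},\qquad \xi\in\Rm,\ z\in\Rn.
\end{equation}
For $\mu\in\M(A)$ we denote by $\mu_T\in\M(T(A))$ the image of $\mu$ under $T$. Since $\widehat{\mu_T}(\xi)$ is continuous in $(T,\xi)$, the quantities $J_u(\mu_T)$ and $\langle\mu_T,\nu_T\rangle$ are Borel functions of $T$.

Almost surely $T$ has rank $m$. The law of $T$ is invariant under right multiplication by $O(n)$, so $\ker T$ has law $\gamma_{n,n-m}$ and $V=(\ker T)^\perp$ has law $\gamma_{n,m}$. Moreover, $T$ is $P_V$ followed by a linear isomorphism $V\to\Rm$. It therefore suffices to prove our theorems with $T$ in place of $P_V$, or $\ker T$ in place of the slicing plane, for a Borel set of matrices of positive probability. Indeed, such a set contains a compact set of matrices of rank $m$ with positive probability, and the corresponding subspaces form a compact set of positive measure.

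\section{Intersections of projections}\label{projections}

All three parts of Theorem \ref{main1} start from the following computation.

\begin{pr}\label{average}
Let $\mu,\nu\in\M(\Rn)$.
\begin{itemize}
\item[(a)] For all $u>0$ we have $\E\,J_u(\mu_T)=C(m,u)I_u(\mu)$.
\item[(b)] If $I_s(\mu)$ and $I_t(\nu)$ are finite, where $s,t>0$ and $s+t=2m$, then $\langle\mu_T,\nu_T\rangle>0$ with positive probability.
\end{itemize}
\end{pr}

\begin{proof}
By \eqref{gauss},
\begin{equation}\label{kernel}
\E\big[\widehat{\mu_T}(\xi)\overline{\widehat{\nu_T}(\xi)}\big]=\iint e^{-\pi|\xi|^2|x-y|^2}\,d\mu x\,d\nu y.
\end{equation}
By scaling, $\int e^{-\pi|\xi|^2|z|^2}|\xi|^{u-m}\,d\xi=C(m,u)|z|^{-u}$, where $0<C(m,u)<\infty$ and $C(m,m)=1$. To get (a), take $\nu=\mu$ in \eqref{kernel} and integrate against $|\xi|^{u-m}\,d\xi$.

In case (b), part (a) and \eqref{CS} show that $\E\int|\widehat{\mu_T}\,\widehat{\nu_T}|\,d\xi<\infty$. Hence Fubini's theorem lets us integrate \eqref{kernel} in $\xi$, and
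\begin{equation}\label{mean}
\E\,\langle\mu_T,\nu_T\rangle=\iint|x-y|^{-m}\,d\mu x\,d\nu y>0.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(i) and (ii)]
For (i), choose $\mu\in\M(A)$ and $\nu\in\M(B)$ with finite $m$-energy. By Proposition \ref{average}(a), almost surely $\mu_T$ and $\nu_T$ have densities $f,g\in L^2$. By Plancherel's theorem and Proposition \ref{average}(b), $\int fg=\langle\mu_T,\nu_T\rangle>0$ with positive probability. Then $\{fg>0\}$ has positive measure, and almost all of it lies in $\spt\mu_T\cap\spt\nu_T\subset T(A)\cap T(B)$.

For (ii), choose these measures with finite $s$-energy for some $s>2m$. The function $|\xi|^{m-s}$ is integrable over $\{|\xi|>1\}$, so Cauchy--Schwarz gives
\begin{equation}\label{L1}
\int|\widehat{\mu_T}|\,d\xi\leq C\mu(\Rn)+CJ_s(\mu_T)^{1/2},
\end{equation}
and likewise for $\nu$. By Proposition \ref{average}(a), $f$ and $g$ are now almost surely continuous. So with positive probability $\{fg>0\}$ is a non-empty open subset of $T(A)\cap T(B)$.
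\end{proof}

For (iii) we need one more statement, which involves no projections.

\begin{pr}\label{restriction}
Let $0<t<m$ and $s=2m-t$. Suppose that $\alpha,\beta\in\M(\Rm)$ satisfy $J_s(\alpha)<\infty$, $J_t(\beta)<\infty$ and $\langle\alpha,\beta\rangle>0$. Then
$$\beta(\spt\alpha)>0\quad\text{and}\quad\dim(\spt\alpha\cap\spt\beta)\geq t.$$
\end{pr}

\begin{proof}
Let $\beta_k$ be the restriction of $\beta$ to $U_k=\{b:\dist(b,\spt\alpha)<1/k\}$. By \eqref{riesz}, $I_t(\beta)<\infty$ and every restriction of $\beta$ has finite $J_t$. So the pairings below are defined, by \eqref{CS}. The support of $\beta-\beta_k$ misses $\spt\alpha$. Hence \eqref{disjoint}, \eqref{CS} and \eqref{riesz} give
$$0<\langle\alpha,\beta\rangle^2=\langle\alpha,\beta_k\rangle^2\leq c(m,t)J_s(\alpha)\iint_{U_k\times U_k}|a-b|^{-t}\,d\beta a\,d\beta b.$$
The sets $U_k$ decrease to $\spt\alpha$. If $\beta(\spt\alpha)=0$, the right side would tend to $0$ by dominated convergence. Thus the restriction of $\beta$ to $\spt\alpha$ is non-zero. It belongs to $\M(\spt\alpha\cap\spt\beta)$ and has finite $t$-energy, which gives the dimension bound.
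\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
If $\dim B>0$, pick $t$ with
$$\max\{0,\ 2m-\dim A,\ \dim B-\epsilon\}<t<\dim B.$$
Then $t<m$ and $s=2m-t<\dim A$. Choose $\mu\in\M(A)$ and $\nu\in\M(B)$ with $I_s(\mu)$ and $I_t(\nu)$ finite. By Proposition \ref{average}, with positive probability $\alpha=\mu_T$ and $\beta=\nu_T$ satisfy the hypotheses of Proposition \ref{restriction}. Then $\dim(T(A)\cap T(B))\geq t>\dim B-\epsilon$.

If $\dim B=0$, the claim is trivial with the convention $\dim\emptyset=0$, but the projections do meet when $B\neq\emptyset$. Indeed, now $\dim A>2m$. Take $\mu$ as in (ii) and let $\nu$ be a point mass in $B$. Then \eqref{L1} and Proposition \ref{average}(a) justify the use of Fubini's theorem in \eqref{mean}, and \eqref{disjoint} shows that $T(A)\cap T(B)\neq\emptyset$ with positive probability.
\end{proof}

This completes the proof of Theorem \ref{main1}. The visibility estimate comes from the first conclusion of Proposition \ref{restriction}.

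\begin{proof}[Proof of Corollary \ref{mainCor}]
Let $m=n-1<s<\dim A$ and $t=2m-s$. Since $n\leq2m$, we have $0<t<m$. Choose $\mu\in\M(A)$ with $I_s(\mu)<\infty$. The set
$$S=\{(T,y):Ty\in T(\spt\mu\setminus\{y\})\}$$
is $\sigma$-compact, so $B=\{y:\Prob((T,y)\in S)=0\}$ is a Borel set. As $\ker T$ is a uniformly distributed line, $B$ contains all the points in question.

Suppose that $\dim B>t$, and choose $\nu\in\M(B)$ with $I_t(\nu)<\infty$. Neither measure has atoms, so they have non-zero restrictions $\mu'$ and $\nu'$ with disjoint supports. By Propositions \ref{average} and \ref{restriction}, $\nu'(\{y:Ty\in T(\spt\mu')\})>0$ with positive probability. Hence $(\Prob\times\nu)(S)>0$, contrary to the definition of $B$. Thus $\dim B\leq2m-s$, and we let $s\to\dim A$.
\end{proof}

\section{Plane sections}\label{sections}

The next two propositions are classical, as are the ideas of their proofs; see \cite{Mar,Mat} and \cite[Chapter 10]{Mat1}. By \eqref{gauss}, for $z\neq0$ the vector $Tz$ has a density bounded by $|z|^{-m}$. Therefore
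\begin{equation}\label{small}
\Prob(|Tz|\leq r)\lesssim(r/|z|)^m.
\end{equation}
Here and below the implicit constants depend only on $m$.

\begin{pr}\label{upper}
Let $s>m$, $\mathcal H^s(A)<\infty$ and $y\in\Rn$. Then almost surely $\dim(A\cap(\ker T+y))\leq s-m$.
\end{pr}

\begin{proof}
Fix a positive integer $k$ and let $A_k=A\setminus B(y,1/k)$. For each $j$, cover $A_k$ by balls $B(x_{ji},r_{ji})$ with $x_{ji}\in A_k$, $r_{ji}<1/j$ and $\sum_ir_{ji}^s\leq C$, where $C$ does not depend on $j$. Let $S_j$ be the sum of $r_{ji}^{s-m}$ over those $i$ for which $|T(x_{ji}-y)|\leq kr_{ji}$. By \eqref{small}, $\E\,S_j\lesssim k^{2m}C$, so $\liminf_jS_j<\infty$ almost surely by Fatou's lemma. If $\|T\|\leq k$, every ball meeting $\ker T+y$ is counted in $S_j$. Thus almost surely $\mathcal H^{s-m}(A_k\cap(\ker T+y))<\infty$ for all $k\geq\|T\|$, and the claim follows.
\end{proof}

\begin{pr}\label{lower}
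Let $s>m$, and let $\mu\in\M(\Rn)$ satisfy $I_u(\mu)<\infty$ for all $0<u<s$. There is a Borel set $\Gamma$ of pairs $(T,a)$, $a\in\Rm$, such that
$$\dim(\spt\mu\cap T^{-1}\{a\})\geq s-m\qquad\text{for }(T,a)\in\Gamma,$$
and such that $\Gamma_T=\{a:(T,a)\in\Gamma\}$ almost surely has full $\mu_T$ measure.
\end{pr}

\begin{proof}
Given $(T,a)$, let $\sigma_j$ be $j^m$ times the restriction of $\mu$ to $\{x:|Tx-a|\leq1/j\}$. Let $\Gamma$ be the Borel set of pairs for which $\sigma_j(\Rn)$ has a positive finite limit and $\liminf_jI_u(\sigma_j)<\infty$ for all rational $u\in(0,s-m)$. For such a pair and such $u$, a subsequence with bounded $u$-energies converges weakly to some $\sigma\in\M(\spt\mu\cap T^{-1}\{a\})$. By lower semicontinuity $I_u(\sigma)<\infty$. This proves the dimension bound.

By Proposition \ref{average}(a), $\mu_T$ is almost surely absolutely continuous. The first condition defining $\Gamma$ then holds for $\mu_T$ almost all $a$, by Lebesgue's differentiation theorem. For the second, note that $B(Tx,1/j)\cap B(Tx',1/j)$ has volume $\lesssim j^{-m}$ and is empty unless $|T(x-x')|\leq2/j$. So, by \eqref{small},
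$$\E\int I_u(\sigma_j)\,da\lesssim j^m\iint\frac{\Prob(|T(x-x')|\leq2/j)}{|x-x'|^u}\,d\mu x\,d\mu x'\lesssim I_{u+m}(\mu)<\infty.$$
By Fatou's lemma, almost surely the second condition holds for Lebesgue almost all $a$, and hence for $\mu_T$ almost all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the regularity of $\mathcal H^s$, the set $A$ has a compact subset of positive $\mathcal H^s$ measure. Frostman's lemma then gives $\mu\in\M(A)$ as in Proposition \ref{lower}. With the corresponding $\Gamma$, define the Borel set
$$B=\{y\in\Rn:\Prob((T,Ty)\in\Gamma)=0\}.$$
If $y\notin B$, Propositions \ref{upper} and \ref{lower} show that $\dim(A\cap(\ker T+y))=s-m$ with positive probability.

Suppose that $\dim B>m$, and choose $\nu\in\M(B)$ with $I_m(\nu)<\infty$. By Fubini's theorem, almost surely $\nu_T(\Gamma_T)=0$, whereas $\Gamma_T$ has full $\mu_T$ measure. The $L^2$ densities $f$ and $g$ of $\mu_T$ and $\nu_T$ then satisfy $\langle\mu_T,\nu_T\rangle=\int fg=0$ almost surely. This contradicts Proposition \ref{average}(b).
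\end{proof}

\end{document}
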